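\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{Extensive Chaos and Arbitrary Spatiotemporal Patterns\\
in the Noiseless Tape-Peeling Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tape-peeling model of Taga and Yamazaki is chaotic without noise.
With the published local dynamics and weak viscoelastic coupling, there is an interval of peel speeds in which the topological entropy grows in proportion to the length of the peel front.
Moreover, every black-and-white pattern on a fixed space-time grid is drawn by an exact solution, outside an arbitrarily small fraction of the front.
\end{abstract}
\maketitle

\textit{Introduction}:
A strip of adhesive tape keeps a record of how it was peeled.
The trace is white where the deformed adhesive forms a tunnel structure, and black where this structure collapses.
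At intermediate peel speeds, the two colors form a fractal pattern resembling the Sierpinski gasket~\cite{YT02,YT06}.

Early models of this pattern used an asymmetric interaction between neighboring parts of the peel front~\cite{YT06,Y11}.
Taga and Yamazaki~\cite{TY} replaced it by a Newtonian chain with symmetric coupling, for which the following has been reported numerically.
(i) With random resetting of the units, the patterns and their scaling exponents agree with experiments~\cite{TY}.
(ii) With noise of the same kind, the critical exponents agree with those of directed percolation~\cite{TTY}.
(iii) A similar pattern can appear without noise, which led to the suggestion that its origin is deterministic chaos~\cite{TY}.
To our knowledge, chaos has not been proved in this model for any parameter values.
Proofs of space-time chaos are available for other systems, such as coupled map lattices~\cite{BS} and certain partial differential equations~\cite{MZ,TZ}.

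In this letter, we prove that the noiseless model is extensively chaotic at weak coupling.
We also show that its solutions can follow any prescribed pattern for all time.
The proofs use no numerical integration.

\textit{Modelling}:
We put $x_i=u_i-1$, where $u_i$ is the displacement of the $i$th unit in ref.~\cite{TY}.
Without noise, the model on a ring of $N$ units is
\begin{equation}
\ddot x_i+f(x_i)\dot x_i+g(x_i)=D_1\Delta x_i+D_2\Delta\dot x_i,
\label{model}
\end{equation}
where $\Delta x_i=x_{i+1}+x_{i-1}-2x_i$ and
\[
f(x)=1-\frac{a}{1+20x^2},\qquad g(x)=3x^2(x-1)+V .
\]
Here $V$ is the peel speed and $a$ is the strength of the negative dissipation.
References~\cite{TY,TTY} use $a=2$, $D_1=1$ and $D_2=0.1$.
We take $D_1=\ep$ and $D_2=\kappa\ep$, with $\ep>0$ small and $\kappa\in[0,1/2]$ fixed.
As in ref.~\cite{TTY}, a unit is white if $x_i>0$ and black otherwise.

For $0<V<4/9$, the zeros of $g$ satisfy $x_B<0<x_S<2/3<x_A$.
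The states A and B are those with and without the tunnel structure.
The point $x_S$ is a saddle of the uncoupled unit, with eigenvalues $\lambda>0$ and $-\nu<0$, where $\nu-\lambda=f(x_S)$.
By a \textit{loop} we mean a homoclinic solution $x_S+q(t)$ of the uncoupled unit with $q<0$.
It describes one collapse and recovery.
We place its turning point, which lies below $x_B$, at $t=0$.
A loop is \textit{attracting} if $\nu>\lambda$.

To describe patterns, we fix $K\geq1$ and divide the ring into $M=\lfloor N/(K+2)\rfloor$ cells.
In cell $j=0,\dots,M-1$, unit $(K+2)j$ is called the \textit{pacemaker}, and the next $K$ units are called \textit{writers}.
All other units are \textit{idle}.
These names refer only to roles in a solution; the units themselves are identical.
We divide time into slots
\[
I_n=[3nT,3(n+1)T),\qquad T=\lambda^{-1}\ln(1/\ep),\qquad n=0,1,\dots .
\]
A \textit{pattern} is an arbitrary array $\sigma_{j,n}\in\{0,1\}$.

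\textit{Results}:
The first theorem concerns a single unit, and the second concerns the chain.

\medskip\noindent\textbf{Theorem 1.}
\textit{The uncoupled unit has an attracting loop}
\begin{itemize}
\item[(a)] \textit{for $a=2$ and some $V=V_h\in(0.18,4/9)$;}
\item[(b)] \textit{for every $V<4/9$ sufficiently close to $4/9$ and some $a\in(2,6)$.}
\end{itemize}
\textit{Each of these loops continues along a smooth curve $a=a_h(V)$.
In case (a), $a_h(V)-2$ changes sign at $V_h$.}

\medskip\noindent\textbf{Theorem 2.}
\textit{Let $(V_0,a_0)$ be one of the points in Theorem 1, and fix $K$.
There are a neighborhood of $V_0$, an open interval $J$, and constants $\ep_0,C>0$ with the following property.
Let $V$ be in this neighborhood, $0<\ep<\ep_0$, and $a=a_h(V)+\ep\mu$ with $\mu\in J$.
Then for every $N\geq K+2$, including the infinite chain, and every pattern $\sigma$, eq.~(\ref{model}) has a solution with $|x_i|+|\dot x_i|\leq C$ for all $t\in\mathbb R$ such that each writer $i$ of cell $j$ satisfies}
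\begin{equation}
\Big|x_i(t)-x_S-\sum_n\sigma_{j,n}\,q(t-t_{i,n})\Big|\leq C\ep,
\label{main}
\end{equation}
\textit{where $(3n+1)T-C\leq t_{i,n}\leq(3n+2)T+C$.
Here $q$ and $\lambda$ refer to $a=a_h(V)$.
In particular, the writers of cell $j$ turn black during $I_n$ if $\sigma_{j,n}=1$, and stay white throughout $I_n$ if $\sigma_{j,n}=0$.}

\medskip\noindent\textbf{Corollary.}
\textit{Let $a=2$ and fix $K$.
For every sufficiently small $\ep$, there is an open interval of $V$, independent of $N$, in which every pattern is realized as in Theorem 2.
In the interval for $K=1$, eq.~(\ref{model}) has, for every finite $N\geq3$, a compact invariant set with topological entropy}
\begin{equation}
h_{\rm top}\geq\Big\lfloor\frac N3\Big\rfloor\frac{\lambda\ln2}{3\ln(1/\ep)} .
\label{entropy}
\end{equation}
\textit{This set carries an ergodic measure with at least $cN$ positive Lyapunov exponents, where $c>0$ is independent of $N$.}

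\medskip\noindent\textbf{Proof of Theorem 1.}
We use the Li\'enard form $\dot x=y-F(x)$, $\dot y=-g(x)$, and the potential $W$:
\[
F(x)=x-\frac{a}{\sqrt{20}}\arctan(\sqrt{20}\,x),\qquad
W(x)=\tfrac34x^4-x^3+Vx .
\]
The function $F$ is odd, and it is concave for $x\leq0$.
Let $V_H=\frac3{20}(1+1/\sqrt{20})=0.1835\ldots$, the speed at which $x_B=-1/\sqrt{20}$.
We consider $a=2$ with $V_H\leq V<4/9$, and $2\leq a\leq6$ with $V$ near $4/9$.
In both cases $f(x_B)^2\leq1<4g'(x_B)$, so B is a focus.

Follow the left unstable separatrix of the saddle forward in time, and the left stable separatrix backward.
Neither can turn in $(x_B,x_S)$, where $g>0$, and both cross $x=x_B$ because B is a focus.
Both then turn, with $\ddot x>0$, because $f$ is bounded and $g$ is cubic.
Let $G(V,a)$ be the $x$ coordinate of the unstable turning point minus that of the stable one.
This function is analytic, and it vanishes exactly when there is a loop.

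We determine the sign of $G$ by Filippov's comparison method~\cite{Fil}.
Write $W_B=W(x_B)$ and $W_S=W(x_S)$.
Let $x_R(W)\in[x_B,x_S]$ and $x_L(W)\leq x_B$ be the two inverse branches of $W$, and put $F_{R,L}(W)=F(x_{R,L}(W))$.
On the two sides of $x_B$, orbits obey
\[
\frac{dy}{dW}=\frac1{F_{R,L}(W)-y}.
\]
The unstable and stable separatrices are a lower arm ($y<F_R$) and an upper arm ($y>F_R$) on the right side.
An orbit $\Gamma$ making a half turn on the left side also has a lower and an upper arm.

Suppose that $F_R\geq F_L$ on $[W_B,W_0]$, and that at $W_0$ each separatrix is strictly above the corresponding arm of $\Gamma$.
By the comparison theorem for scalar equations, this order persists down to $W_B$.
The unstable separatrix then turns inside $\Gamma$ and the stable one outside, so $G>0$.
With all inequalities reversed, $G<0$.
In particular, taking $\Gamma$ with its turning point at $W_S$ and $W_0$ slightly below $W_S$, we obtain
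\begin{equation}
F_R\leq F_L\ \text{on }[W_B,W_S],\quad F_R(W_S)<F_L(W_S)
\quad\Longrightarrow\quad G<0.
\label{crit}
\end{equation}

(i) \textit{For $a=2$ and $V=V_H$, we have $G<0$.}
Here $0.29<x_S<0.3$ and $W_S<0.056<W(-1/2)$, so $x_L>-1/2$.
Since $F(-1/2)>0$, we have $F_R\leq0<F_L$ whenever $x_R\geq0$.
Now let $x_R=x_B+d\leq0$.
The concavity of $g$ on $x\leq0$ gives $x_L\geq x_B-d$, and $F$ is increasing on $x\leq x_B$.
Hence
\[
F_R-F_L\leq\int_{x_B-d}^{x_B+d}f\,dx
=\frac1{\sqrt{20}}\int_0^{\sqrt{20}\,d}\frac{2s^2(s^2-2)}{4+s^4}\,ds\leq0,
\]
because $\sqrt{20}\,d\leq1$. Thus (\ref{crit}) applies.

(ii) \textit{For $a=6$ and $V$ near $4/9$, we have $G<0$.}
As $V\to4/9$, the points $x_B$, $x_S$ and $x_L(W_S)$ tend to $-1/3$, $2/3$ and $-2/3$.
Since $F(-2/3)>1>F(-1/3)>0$, concavity gives $F_L\geq F(x_B)$.
Also, $F$ decreases on $[-1/2,1/2]$ and is negative on $(0,2/3]$, so $F_R\leq F(x_B)$, strictly at $W_S$.
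Again (\ref{crit}) applies.

(iii) \textit{For $a=2$ and $V$ near $4/9$, we have $G>0$.}
We use finitely many strict numerical inequalities, evaluated at $V=4/9$.
They persist for slightly smaller $V$.

On a subinterval of $[0,x_S]$ where $F\geq c$, we have
\[
\frac{d}{dt}\Big[\tfrac12(y-c)^2+W\Big]=g\,(c-F)\leq0 .
\]
On the unstable separatrix $W$ decreases, so $\frac12(c-y)_+^2+W$ is also nonincreasing there.
Take nodes $x_S=X_0>X_1>\dots$ and constants $c_k\leq\min_{[X_k,X_{k-1}]}F$, and put $d_k=2W(X_{k-1})-2W(X_k)$.
Lower bounds $y_{k-1}^-$ and $y_{k-1}^+\geq c_k$ for the unstable and stable separatrices at $X_{k-1}$ then give the respective lower bounds
\begin{equation}
c_k-\sqrt{(c_k-y_{k-1}^-)_+^2+d_k},\qquad
c_k+\sqrt{(y_{k-1}^+-c_k)^2+d_k}
\label{step}
\end{equation}
at $X_k$.
Table~\ref{tab} carries out seven such steps, starting from $F(2/3)>0.108$.
At $W=0$, the two separatrices are therefore above $-0.643$ and $0.483$, respectively.

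\begin{table}[h]
\caption{Lower bounds for the separatrices. For $k\geq1$, each $y_k^\pm$ is strictly smaller than the corresponding expression in (\ref{step}).}
\label{tab}
\centering
\begin{tabular}{cccccc}
\hline
$k$ & $X_k$ & $W(X_k)$ & $c_k$ & $y_k^-$ & $y_k^+$\\
\hline
0 & $2/3$ & 0.148148 & & $0.108$ & 0.108\\
1 & 0.50 & 0.144097 & $-0.015$ & $-0.106$ & 0.137\\
2 & 0.40 & 0.132978 & $-0.075$ & $-0.228$ & 0.184\\
3 & 0.30 & 0.112408 & $-0.117$ & $-0.349$ & 0.245\\
4 & 0.15 & 0.063671 & $-0.128$ & $-0.511$ & 0.358\\
5 & 0.10 & 0.043519 & $-0.115$ & $-0.560$ & 0.398\\
6 & 0.05 & 0.022102 & $-0.089$ & $-0.604$ & 0.440\\
7 & 0 & 0 & $-0.049$ & $-0.643$ & 0.483\\
\hline
\end{tabular}
\end{table}

Let $\Gamma$ pass through $(x_L(0),-0.643)$, and put $r=0.54$.
The interval $[-0.68,-0.559]$ contains $x_L(0)$.
On this interval $f'>-1.1$ and $rg'>3$, so $F+rW$ is convex.
Its endpoint values are $-0.0264\ldots$ and $-0.0269\ldots$, so $F+rW<-0.026$ throughout.
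With $v=y+0.026+rW$ and $\Phi(s)=-s-\ln(1-s)$, we find there
\[
\frac{d}{dt}\Big[W+\frac{\Phi(rv)}{r^2}\Big]
=\frac{g\,(-0.026-rW-F)}{1-rv}\leq0 .
\]
Initially $W=0$ and $\Phi(rv)=\Phi(-0.617r)<0.046$.
Since $\Phi\geq0$, $\Phi(1^-)=\infty$ and $0.046/r^2<0.17<W(-0.68)$, the orbit keeps $rv<1$ and $x>-0.68$ until it returns to $W=0$.
At the return, $\Phi(rv)<0.046<\Phi(0.509r)$, and so $y<0.483$.
Thus both separatrices are above the corresponding arms of $\Gamma$ at $W_0=0$.

It remains to check that $F_R\geq F_L$ for $x_R\leq0$.
\begin{itemize}
\item If $x_R\leq-0.14$, then $F_R\geq F(x_B)\geq F_L$, since $F(-0.14)>0.11>F(x_B)$.
\item If $-0.14\leq x_R\leq-0.05$, then $x_L<-0.45$, since $W(-0.45)<W(-0.14)$. Hence $F_L<0.047<F(-0.05)\leq F_R$.
\item If $-0.05\leq x_R\leq0$, then $x_L<-0.53$, since $W(-0.53)<W(-0.05)$. Hence $F_L<0\leq F_R$.
\end{itemize}
This proves (iii).

By (i), (iii) and analyticity, $G(\cdot,2)$ has an isolated zero $V_h$ at which it changes sign.
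By (ii) and (iii), $G(V,\cdot)$ has a zero in $(2,6)$ for $V$ near $4/9$.
These loops are attracting, because $1+20x_S^2>a$ in both cases.
Finally, put
\[
\psi(t)=\dot q(t)\exp\int_0^tf(x_S+q(s))\,ds,\qquad \varphi=-\partial f/\partial a>0 .
\]
By Melnikov's formula~\cite{Kuz}, $\partial G/\partial a$ at a loop is a nonzero multiple of $\int\psi\,\varphi\,\dot q\,dt>0$.
The implicit function theorem gives $a_h$ and its sign change. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem 2.}
The mechanism is the following.
The pacemaker runs around the loop with period close to $T$.
A writer that collapses at a suitable delay after its neighbor receives just enough energy to return to the saddle.
There it can wait for any number of periods.

From now on we shift $x$ so that the saddle is at $0$, take $f$ and $F$ at $a=a_h(V)$, and normalize $F(0)=0$.
Equation (\ref{model}) becomes $E(x_i)=\ep H_i$, where
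\[
E(x)=\ddot x+\frac{d}{dt}F(x)+g(x),\qquad
H_i=\Delta x_i+\kappa\Delta\dot x_i+\mu\varphi(x_i)\dot x_i .
\]
Let $L_Qz=\ddot z+\frac{d}{dt}(f(Q)z)+g'(Q)z$ be the linearization of $E$ at $Q$.
Then $L_q\dot q=0$, and $\psi$ solves the adjoint equation.
The nonlinear remainder has the form
\[
\mathcal N(Q,z)=E(Q+z)-E(Q)-L_Qz=\frac{d}{dt}\big[z^2F_2(Q,z)\big]+z^2g_2(Q,z),
\]
with smooth $F_2$ and $g_2$.
All constants below are independent of $\ep$, $N$ and the pulse times, and are uniform for $V$ near $V_0$ and bounded $\mu$.

\textit{Step 1: Reduced equations.}
There are positive constants $A_\pm,B_\pm$ such that
\begin{align*}
q&\simeq-A_-e^{\lambda t}, & \psi&\simeq-B_-e^{\nu t} && (t\to-\infty),\\
q&\simeq-A_+e^{-\nu t}, & \psi&\simeq B_+e^{-\lambda t} && (t\to+\infty).
\end{align*}
The relative errors are $O(e^{\lambda t})$ and $O(e^{-\nu t})$, respectively, and the expansions can be differentiated.
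Define $\alpha=(\lambda+\nu)A_-B_+>0$ and
\[
\beta=\int\psi\,[2(q+\kappa\dot q)-\mu\varphi(q)\dot q]\,dt,\qquad
m(\tau)=-\int\psi(t)\,(q+\kappa\dot q)(t-\tau)\,dt .
\]
We can give $\beta$ any value by choosing $\mu$.
For $\tau\to+\infty$, the interval between the centers of the two factors dominates the integral for $m$, and
\begin{align*}
m(\tau)&=[A_-B_+(1+\kappa\lambda)\tau+O(1)]\,e^{-\lambda\tau},\\
m(-\tau)&=-[A_+B_-(1-\kappa\nu)\tau+O(1)]\,e^{-\nu\tau},\\
\frac{d}{d\tau}m(-\tau)&=[\nu A_+B_-(1-\kappa\nu)\tau+O(1)]\,e^{-\nu\tau}.
\end{align*}
At the saddle $0<f<1$ and $-1\leq g'<0$, so $\nu<2$ and $\kappa\nu<1$.
For large $\tau$, therefore, $m(\tau)$ is positive, while $m(-\tau)$ is negative with positive derivative.

Consider the following equations for delays $\tau_1,\dots,\tau_K$ and a period $P$:
\begin{align}
0&=\beta+m(-\tau_l)+m(\tau_{l+1})+R_l,\qquad l=1,\dots,K,\label{red1}\\
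\alpha e^{-\lambda(P-T)}&=\beta+\iota\,m(\tau_1)+R_0.\label{red2}
\end{align}
Here $\iota\in\{0,1\}$, and the term $m(\tau_{K+1})$ is omitted.
For $R=0$ and small $\beta>0$, eq.~(\ref{red1}) can be solved successively for $\tau_K,\dots,\tau_1$, with all delays tending to $+\infty$ as $\beta\to0$.
Its Jacobian is then triangular and invertible, and the right side of eq.~(\ref{red2}) is positive.

We fix such a $\beta$ and take a small interval $J$ around the corresponding $\mu$.
For $V$ near $V_0$, $\mu\in J$ and small $R$, the implicit function theorem gives solutions that are uniformly Lipschitz in $R$.
They satisfy $|P-T|+\sum_l|\tau_l|\leq C_0$, with $C_0$ fixed from now on.

\textit{Step 2: Reduction to pulse times.}
We use a Lyapunov--Schmidt reduction of the type introduced by Lin~\cite{Lin}; see also ref.~\cite{Pal}.
We need it uniformly in $N$, together with a bound on how later pulses affect earlier ones.

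A \textit{configuration} $\bt$ assigns finitely many pulse times $t_e$ to each unit, with times of the same unit at least $T-C_0$ apart.
Fix a smooth, compactly supported $\chi$ with $\int\psi\chi\,dt=1$.
Write $q_e,\psi_e,\chi_e$ for the translates by $t_e$, and put $Q_i=\sum_{e\in i}q_e$.

For $s\in\mathbb R$, let $\omega(t)=e^{(t-s)/T}$.
A configuration $\bt'$ is an \textit{$s$-extension} of $\bt$ if it is obtained by moving each pulse by at most $\min\{1,\omega(t_e)\}$ and adding pulses at times $\geq s$.
Let $\delta X=X(\bt')-X(\bt)$.
We write $X=O^*(B)$ if
\[
|X|\leq CB\ \text{for both configurations},\qquad |\delta X|\leq CB\omega,
\]
uniformly in $s$.
The weight is evaluated at $t$ for a function of time, and at $t_e$ for a number attached to a common pulse $e$.

\medskip\noindent\textbf{Lemma.}
\textit{Fix $0<\gamma<\min\{1/2,\nu/\lambda-1\}$.
For small $\ep$, every configuration determines functions $z_i$ and numbers $\xi_e$ such that $z_i,\dot z_i,\ddot z_i=O^*(\ep)$ and $x_i=Q_i+z_i$ satisfies}
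\begin{equation}
E(x_i)-\ep H_i=\sum_{e\in i}\xi_e\chi_e .
\label{forced}
\end{equation}
\textit{For a pulse $e$ of unit $i$,}
\begin{equation}
\frac{\xi_e}{\ep}=-\alpha\sum_{k\in i,\ t_k>t_e}e^{-\lambda(t_k-t_e-T)}+\beta+\sum_{k\in i\pm1}m(t_k-t_e)+O^*(\ep^\gamma).
\label{xi}
\end{equation}

\noindent\textit{Proof.}
Let $\rho(t)=e^{(\lambda-1/T)t}$ for $t\leq0$ and $\rho(t)=e^{-(\nu-1/T)t}$ for $t\geq0$.
Put $\rho_k=\rho(t-t_k)$, using the times of $\bt'$.
Since $\omega(t_k)\leq\omega(t)e^{|t-t_k|/T}$, the function $q_k$ and its derivatives are $O^*(\rho_k)$.
This includes added pulses, for which $\omega(t_k)\geq1$ and we set $q_k=0$, $\xi_k=0$ in $\bt$.
Similarly, $\psi_e,\dot\psi_e=O^*(\rho(t_e-t))$.
The $O^*$ bounds multiply under products, and smooth functions of $O^*(1)$ quantities are $O^*(1)$.

Within one unit, put $S_e=\sum_{k\neq e}\rho_k$.
The spacing of the pulses and $e^{-\lambda T}=\ep$ give
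\begin{equation}
\begin{gathered}
\sum_k\rho_k\leq C,\qquad \sum_{k<l}\rho_k\rho_l\leq C\ep,\qquad
\sum_{k<l;\ k,l\neq e}\rho_k\rho_l\leq C\sqrt\ep\,S_e,\\
\int\rho(t_e-t)\,e^{|t-t_e|/T}S_e\,dt\leq C\ep T .
\end{gathered}
\label{sums}
\end{equation}
The third bound holds because, at any time, all pulses except the nearest contribute $O(\sqrt\ep)$ in total.
For smooth $Y$ with $Y(0)=0$, telescoping gives
\begin{equation}
Y\Big(\sum_lq_l\Big)-\sum_lY(q_l)=\sum_lq_l\,Q_{<l}\,\tilde Y(Q_{<l},q_l),
\label{tele}
\end{equation}
where $Q_{<l}=\sum_{k<l}q_k$ and $\tilde Y$ is smooth.
Taking $Y=F$ and $Y=g$, and using $E(q_l)=0$, we obtain $E(Q_i)=O^*(\ep)$.

Next we solve the linear problem
\begin{equation}
L_Qz-\sum_e\xi_e\chi_e=h,\qquad \dot z(t_e)=b_e,
\label{lin}
\end{equation}
for bounded continuous $h$, with $z$ bounded in $C^2$.
The constant-coefficient operator $L_0$ is invertible, and for finitely many pulses $L_Q-L_0$ is compact.
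Hence (\ref{lin}) is a Fredholm problem of index zero.

For a single pulse its kernel is trivial.
Indeed, integration against $\psi$ gives $\xi=0$.
The bounded solutions of $L_qz=0$ are multiples of $\dot q$, and $\ddot q(0)\neq0$ excludes the nonzero ones.

For several pulses, take a partition of unity $\theta_e$ with $\theta_e=1$ within distance $T/4$ of $t_e$, with at most two supports overlapping, and with first and second derivatives $O(1/T)$.
On the support of $\theta_e$ we have $Q-q_e=O(\ep^{1/4})$ in $C^1$.
Thus $(\theta_ez,\xi_e)$ solves the single-pulse problem with data $(\theta_eh+o(1)\|z\|_{C^1},\,b_e)$.
Taking the supremum over $e$ and absorbing the error, we find
\begin{equation}
\|z\|_{C^2}+\sup_e|\xi_e|\leq C\big(\|h\|_\infty+\sup_e|b_e|\big).
\label{apriori}
\end{equation}
So (\ref{lin}) is uniquely solvable.
The same estimate holds with all quantities divided by $\omega+\eta$, uniformly in $\eta>0$, because conjugation by this weight changes the operator by $O(1/T)$.

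Equation (\ref{forced}), with the conditions $\dot z_i(t_e)=0$, is problem (\ref{lin}) with
\[
h=-E(Q_i)-\mathcal N(Q_i,z_i)+\ep H_i .
\]
By (\ref{apriori}), this defines a contraction on a ball $\sup_i\|z_i\|_{C^2}\leq C\ep$, with Lipschitz constant $O(\ep)$.
It gives $z_i,\xi_e=O(\ep)$.

Now subtract the equations for $\bt'$ and $\bt$.
The pair $(\delta z_i,\delta\xi)$ solves (\ref{lin}) for $\bt'$ with
\[
|h|\leq C\ep\omega+C\ep\sum_{|i'-i|\leq1}\big(|\delta z_{i'}|+|\delta\dot z_{i'}|\big),\qquad
|b_e|=|\dot z_i(t'_e)|\leq C\ep\,\omega(t'_e).
\]
The last bound follows from $\ddot z_i=O(\ep)$ for a moved pulse, and from $\omega\geq1$ for an added pulse.
We apply the weighted estimate, absorb the terms in $\delta z$, and let $\eta\to0$.
This shows that $z_i,\dot z_i,\ddot z_i$ and $\xi_e$ are $O^*(\ep)$.

To compute $\xi_e$, write $x_i=q_e+w$ and integrate eq.~(\ref{forced}) against $\psi_e$.
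The term $L_{q_e}w$ drops out, and (\ref{sums}) gives
\begin{equation}
\xi_e=\int\psi_e\,\mathcal N(q_e,w)\,dt-\ep\int\psi_eH_i\,dt+O^*(\ep^2T).
\label{proj}
\end{equation}
Replacing $x_i$ by $q_e$ and $x_{i\pm1}$ by $Q_{i\pm1}$ changes $H_i$ by $O^*(\ep+S_e)$.
The second term of (\ref{proj}) is therefore $\ep[\beta+\sum_{k\in i\pm1}m(t_k-t_e)]+O^*(\ep^2T)$.

In the first term, we drop $z_i$ from $w$, replace the argument $q_e$ by $0$, and separate the remaining pulses by (\ref{tele}).
The three errors are $O^*(\ep^2+\ep S_e)$, $O^*(\ep S_e)$ and $O^*(\sqrt\ep S_e)$.
Thus this term equals $\sum_{k\neq e}\mathcal I(t_k-t_e)+O^*(\ep^{3/2}T)$, where
\[
\mathcal I(P)=\int\psi(t)\,\mathcal N(0,q(t-P))\,dt .
\]
Since $\mathcal N$ is at least quadratic, $\mathcal I(P)=O(e^{-\nu|P|})$ as $P\to-\infty$.
As $P\to+\infty$, replacing $\psi$ by $B_+e^{-\lambda t}$ causes an error $O(e^{-2\lambda P})$, because $\nu>\lambda$.
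Moreover $\mathcal N(0,q)=-L_0q$, and
\[
\int e^{-\lambda t}L_0q\,dt=\Big[e^{-\lambda t}(\dot q+\nu q)\Big]_{-\infty}^{\infty}=(\lambda+\nu)A_- .
\]
Hence $\mathcal I(P)=-\alpha e^{-\lambda P}+O(e^{-2\lambda P})$.
Both error bounds also hold after differentiation in $P$, so their sum over $k$ is $O^*(\ep^{\nu/\lambda}+\ep^2)$.
This proves (\ref{xi}). \hfill$\square$

\medskip
\textit{Step 3: Drawing the pattern.}
We call a pacemaker pulse a \textit{tick}.
A tick at time $t$ may carry a \textit{volley}, in which writer $l$ of the same cell has a pulse at $t+\tau_1+\dots+\tau_l$.
Idle units have no pulses.

Suppose that the gaps and delays obey the bounds of Step 1, and that the volleys of a cell are at least $2T-C$ apart.
In eq.~(\ref{xi}), neighboring pulses at distance at least $T-C$ contribute $O^*(\ep T)$.
Later pulses of the same unit at distance at least $2T-C$ contribute $O^*(\ep)$.
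Absorb these terms into a remainder $R_e(\bt)=O^*(\ep^\gamma)$.
Then $\xi_e=0$ becomes eq.~(\ref{red1}) for a writer pulse.
For a tick that has a successor, it becomes eq.~(\ref{red2}), where $P$ is the gap to that successor and $\iota=1$ exactly when the tick carries a volley.

We construct configurations $\bt^n$, starting from the empty configuration $\bt^0$.
Given $\bt^n$, we form $\bt^{n+1}$ in each cell as follows.
\begin{itemize}
\item Put the first tick at $0$. Recompute the pulses of $\bt^n$ in order from eqs.~(\ref{red1}) and (\ref{red2}), keeping the same volleys and using the numbers $R_e(\bt^n)$.
\item Continue the recursion, with $R_e=0$ for new pulses, and keep all ticks earlier than $3(n+1)T$. If $\sigma_{j,n}=1$, let the first tick after $(3n+1)T$ carry a volley.
\end{itemize}
Put $s_n=(3n-1)T$ and $\omega_n(t)=e^{(t-s_n)/T}$.
We claim that $\bt^{n+1}$ is an $s_n$-extension of $\bt^n$, in which each old pulse moves by at most
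\begin{equation}
C\ep^\gamma\omega_n(t_e).
\label{move}
\end{equation}

This is clear for $n=0$.
Suppose that it holds at the earlier stages, and let $e$ be a pulse of $\bt^n$.
The values of $R_e$ used for $\bt^{n+1}$ and for $\bt^n$ differ by at most $C\ep^\gamma\omega_{n-1}(t_e)$.
If $e$ belongs to $\bt^{n-1}$, this is the $O^*$ estimate.
Otherwise it follows from $|R_e|\leq C\ep^\gamma$ and $\omega_{n-1}(t_e)\geq1$.
By Step 1, the gaps and delays obey the same bound.

The displacement of a pulse is the sum of the changes in the preceding gaps and in the delays of its own volley.
The ticks are at least $T/2$ apart, so this sum is bounded by a geometric series.
It is at most $C\ep^\gamma\omega_{n-1}(t_e)=Ce^3\ep^\gamma\omega_n(t_e)$, which is (\ref{move}).
The constant does not grow with $n$, since we used only the extension property of the preceding stage.

All pulses of $\bt^n$ are earlier than $3nT$, where $\omega_n\leq e$.
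For small $\ep$, the bound (\ref{move}) is thus below $\min\{1,\omega_n(t_e)\}$.
The last tick of $\bt^n$ is no earlier than $(3n-1)T-C_0$, so new pulses are no earlier than $3nT-2C_0-1\geq s_n$.
A new volley is attached to a new tick and lies in $[(3n+1)T,(3n+2)T+2C_0]$.
Summing (\ref{move}) over the stages shows that no pulse moves by more than $C\ep^\gamma$ after its creation.
The volleys therefore remain in the windows stated in the theorem, and remain $2T-C$ apart.
This completes the induction.

By (\ref{move}), every pulse time converges as $n\to\infty$.
By the Lemma, the functions $x_i$ for $\bt^{n+1}$ and $\bt^n$, together with two derivatives, differ by $O(\omega_n(t))$.
They therefore converge in $C^2$ on bounded time intervals.
For a pulse $e$ of $\bt^n$, the construction gives
\[
\xi_e(\bt^{n+1})=\ep\,[R_e(\bt^{n+1})-R_e(\bt^n)]=O\big(\ep^{1+\gamma}\omega_n(t_e)\big)\longrightarrow0 .
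\]
Hence the limit solves eq.~(\ref{model}) exactly, and it satisfies (\ref{main}).
Each pulse takes its unit below $x_B$, where it is black.
If $\sigma_{j,n}=0$, all writer pulses of cell $j$ are at least $T-C$ away from $I_n$, so the writers stay within $C\ep$ of the saddle and are white. \hfill$\square$

\medskip\noindent\textbf{Proof of the Corollary.}
The function $2-a_h(V)$ takes both signs near $V_h$.
For small $\ep$, the condition $2-a_h(V)\in\ep J$ therefore holds on an open interval, where Theorem 2 applies.

Let $K=1$.
The points whose entire orbits satisfy $|x_i|+|\dot x_i|\leq C$ form a compact invariant set.
The $2^{Mn}$ patterns on the first $n$ slots give orbits in this set.
Any two of them are separated by a fixed distance at some time in $[0,3nT]$.
This proves (\ref{entropy}).

By the variational principle, some ergodic measure has entropy at least half the right side of (\ref{entropy}).
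By Ruelle's inequality, this entropy is at most the sum of the positive Lyapunov exponents~\cite{KH}.
Each exponent is bounded independently of $N$, because the Jacobian of the vector field is uniformly bounded in the maximum norm.
Hence at least $cN$ exponents are positive. \hfill$\square$

\medskip
\textit{Discussion}:
Theorem 2 gives exact fractal solutions of the noiseless model.
On the infinite chain, the black set of the writers lies within a bounded Hausdorff distance of the pattern $\sigma$, drawn with pixels of size $(K+2)\times3T$.
The two sets therefore have the same large-scale box-counting dimension.
Pascal's triangle modulo 2 gives a Sierpinski gasket of dimension $\ln3/\ln2$.
Any directed-percolation cluster, or any digitized experimental trace, can be used as well.
The writers make up a fraction $K/(K+2)$ of the chain, which can be arbitrarily close to one.

Net negative dissipation is necessary for chaos.
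In the general model of ref.~\cite{TY}, the friction coefficient is $f(u)=b-a/[1+c(u-d)^2]$ and the potential is $U$.
The energy
\[
\mathcal E=\sum_i\Big[\tfrac12\dot u_i^2+U(u_i)+bVu_i+\tfrac12D_1(u_{i+1}-u_i)^2\Big]
\]
obeys $\dot{\mathcal E}=-\sum_if(u_i)\dot u_i^2-D_2\sum_i(\dot u_{i+1}-\dot u_i)^2$.
If $0<a\leq b$, then $f>0$ except possibly at $u=d$.
For the quartic $U$, LaSalle's principle shows that every solution on a finite ring approaches the set of equilibria.
The noiseless example in Fig.~5 of the arXiv version of ref.~\cite{TY} is listed with $a=b=1$.
It must therefore show a transient, unless the values are misprinted.

Theorem 1 also refines the bifurcation sequence described in ref.~\cite{TY}, which mentions only an unstable limit cycle.
The loop is attracting, so the cycle that bifurcates from it is stable by the Andronov--Leontovich theorem~\cite{Kuz}.
This stable cycle is our pacemaker.

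The closest earlier proof is that of Turaev and Zelik~\cite{TZ}, who built space-time chaos in Ginzburg--Landau equations from weakly interacting soliton pairs, using ref.~\cite{MZ}.
The idea of assembling many weakly interacting chaotic cells comes from these works and ref.~\cite{BS}.
It is also known that diffusive coupling can dephase planar oscillators~\cite{HKK} and can make a pair of them chaotic~\cite{DIR}.
Here the chaotic cell is found in the published peeling unit, and the pattern is placed on one common time grid.
The latter needs an argument because the pacemakers of different cells may drift apart.
Step 3 handles this by choosing the ticks that carry volleys as the construction proceeds.

Our results have three limitations.
First, $\ep_0$ is not explicit, and the simulated coupling $D_1=1$ is not covered.
Second, the chaotic set is not shown to attract typical initial conditions, so the exponents measured in refs.~\cite{TY,TTY} do not follow.
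Third, a white writer waits near the saddle rather than at the state A, although $x_A-x_S$ can be made arbitrarily small in case (b) of Theorem 1.

\textit{Conclusion}:
We have proved that the published tape-peeling unit has an attracting homoclinic loop.
Near this loop, a weak coupling that obeys the action-reaction law produces extensive chaos without noise, and any prescribed pattern is drawn by a suitable initial condition.
Whether typical noiseless solutions are chaotic at $D_1=1$ remains open.

\begin{thebibliography}{99}
\bibitem{YT02} Y. Yamazaki and A. Toda, J. Phys. Soc. Jpn. \textbf{71}, 1618 (2002).
\bibitem{YT06} Y. Yamazaki and A. Toda, Physica D \textbf{214}, 120 (2006).
\bibitem{Y11} Y. Yamazaki, Prog. Theor. Phys. \textbf{125}, 641 (2011).
\bibitem{TY} K. Taga and Y. Yamazaki, J. Phys. Soc. Jpn. \textbf{92}, 043001 (2023); arXiv:2301.11635.
\bibitem{TTY} K. Taga, A. Toda, and Y. Yamazaki, \textit{Universality in the tape-peeling trace}, arXiv:2412.11101.
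\bibitem{BS} L. A. Bunimovich and Ya. G. Sinai, Nonlinearity \textbf{1}, 491 (1988).
\bibitem{MZ} A. Mielke and S. Zelik, Mem. Amer. Math. Soc. \textbf{198}, no. 925 (2009).
\bibitem{TZ} D. Turaev and S. Zelik, Discrete Contin. Dyn. Syst. \textbf{28}, 1713 (2010); arXiv:1002.3406.
\bibitem{Fil} A. F. Filippov, Mat. Sbornik \textbf{30}, 171 (1952).
\bibitem{Kuz} Yu. A. Kuznetsov, \textit{Elements of Applied Bifurcation Theory}, 3rd ed. (Springer, New York, 2004), Chap. 6.
\bibitem{Lin} X.-B. Lin, Proc. Roy. Soc. Edinburgh A \textbf{116}, 295 (1990).
\bibitem{Pal} K. J. Palmer, J. Differential Equations \textbf{55}, 225 (1984).
\bibitem{KH} A. Katok and B. Hasselblatt, \textit{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, Cambridge, 1995).
\bibitem{HKK} S. K. Han, C. Kurrer, and Y. Kuramoto, Phys. Rev. Lett. \textbf{75}, 3190 (1995).
\bibitem{DIR} F. Drubi, S. Ib\'a\~nez, and J. A. Rodr\'{\i}guez, J. Differential Equations \textbf{239}, 371 (2007).
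\end{thebibliography}

\end{document}
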